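\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\p}{\partial}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{A Short Proof of the Approximation Theorem\\ for the Relative Yamabe Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akutagawa and Botvinnik showed that a metric with minimal boundary can be uniformly approximated, together with its scalar curvature, by metrics which are conformal to a product near the boundary. We give a one-page proof. We reparametrize the slices of a collar, and we cancel the resulting curvature error by a conformal factor obtained by integrating this error twice in the normal direction. The first of these two steps already yields their gluing theorems for the relative Yamabe invariant.
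\end{abstract}

\section{Introduction}\label{int}

\noindent{\bf \ref{int}.1. General setting.}
Throughout, $W$ is a compact smooth manifold of dimension $n\geq 3$ with boundary $M$, and
$$
a=\frac{4(n-1)}{n-2}.
$$
A metric $\bar g$ on $W$ has scalar curvature $R_{\bar g}$ and volume element $d\sigma_{\bar g}$. It induces the metric $g=\bar g|_M$ on the boundary, whose mean curvature is written $H_{\bar g}$. We denote by $r$ the $\bar g$-distance to $M$, and put $U_\tau=\{r<\tau\}$. For small $r_0>0$ the normal exponential map identifies $\{r\leq r_0\}$ with $M\times[0,r_0]$. On this collar
$$
\bar g=g_r+dr^2,
$$
where $g_r$ is a smooth path of metrics on $M$ with $g_0=g$.

\head{\ref{int}.2. Relative Yamabe invariants.}
We use the terminology of \cite{AB}, and quote that paper by the numbering of its arXiv version. A conformal class $\bar C$ on $W$ restricts to a conformal class $C=\p\bar C$ on $M$. Let $\bar C^0$ consist of the metrics in $\bar C$ with minimal boundary. The {\it relative Yamabe constant} and the {\it relative Yamabe invariant} are
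$$
Y_{\bar C}(W,M;C)=\inf_{G\in\bar C^0}
\frac{\int_W R_G\,d\sigma_G}{\Vol_G(W)^{\frac{n-2}{n}}},
\qquad
Y(W,M;C)=\sup_{\p\bar C=C}Y_{\bar C}(W,M;C).
$$
We abbreviate the first one to $Y_{\bar C}$. For a closed manifold these are the classical Yamabe constant and Yamabe invariant. A class is {\it umbilic} if it contains a metric with totally geodesic boundary. Taking the supremum over umbilic classes only defines $Y^{um}(W,M;C)$.

\head{\ref{int}.3. Earlier work.}
Two conformal classes with the same boundary need not fit together smoothly. The central result of \cite{AB}, Theorem 4.6 there, removes this difficulty by making a metric with minimal boundary conformal to a product near $M$. Its proof has three stages. First, Kobayashi's logarithmic cut-off function and his expansion of the scalar curvature \cite{Kobayashi} are used to interpolate between metrics with the same $1$-jet along $M$. Next, the metric is brought to a normal form. Finally, the second fundamental form is removed by another logarithmic cut-off, and the change of curvature is compensated by a conformal factor. We keep this last idea of a conformal compensation.

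Brendle, Marques and Neves \cite{BMN} and B\"ar and Hanke \cite{BH} proved deformation theorems for more general boundary data. These preserve lower bounds for the scalar curvature, but do not approximate it. Both use specially designed cut-off functions, and \cite{BH} also uses a local flexibility lemma. Recently Frenck and Kazaras \cite[Section 3]{FK} straightened families of metrics near the boundary by an argument of Kobayashi's type, after a reduction to totally geodesic boundary by \cite{BH}.

Closest to our argument is the work of Miao \cite{Miao}. He mollifies a corner at scale $\delta^2$ inside a collar of width $\delta$, and shows that the scalar curvature stays bounded when the mean curvatures match. He then removes its negative part by solving a global elliptic equation. We use the same two scales. The mollification is replaced by a reparametrization of the path $g_r$, a device familiar from the proof that isotopy implies concordance \cite{GL}. The elliptic equation is replaced by two integrations in $r$, so the correction is explicit and stays in the collar. Iterated primitives in the normal variable also occur, for a different deformation, in Kosovskii's gluing construction; see \cite{Schlichting}.

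\section{Overview of the results}\label{results}

\noindent{\bf \ref{results}.1. Approximation theorems.}
Our main purpose is to prove the following statement.

\begin{Theorem}[{cf. \cite[Theorem 4.6]{AB}}]\label{main}
Let $\bar g$ be a metric on $W$ with $H_{\bar g}=0$. There are a constant $K$ and, for all small $\delta>0$, smooth metrics $\tilde g_\delta$ on $W$ such that
\begin{enumerate}
\item[{\bf (i)}] $|\tilde g_\delta-\bar g|_{\bar g}\leq K\delta^2$ on $W$,
\item[{\bf (ii)}] $|R_{\tilde g_\delta}-R_{\bar g}|\leq K\delta$ on $W$,
\item[{\bf (iii)}] $\tilde g_\delta=\bigl(1+\frac{r^2}{2}f\bigr)^{\frac{4}{n-2}}(g+dr^2)$ on $U_{\delta^2/2}$, where $f=\frac1a\,(R_g-R_{\bar g}|_M)$,
\item[{\bf (iv)}] $\tilde g_\delta=\bar g$ on $W\setminus U_\delta$.
\end{enumerate}
In particular, $\tilde g_\delta|_M=g$, and $M$ is totally geodesic, hence minimal, for $\tilde g_\delta$.
\end{Theorem}

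\noindent{\bf Remark.}
In \cite{AB} the collar in (iii) has width $\frac14e^{-1/\delta}$. Since $\frac14e^{-1/\delta}\leq\frac12\delta^2$, Theorem \ref{main} contains their statement.

\medskip
The proof uses one arbitrary fixed cut-off function and two textbook curvature formulas. It needs no logarithmic cut-off, no linearization of the scalar curvature, no preliminary normal form and no elliptic theory. Its first step alone gives the version for conformal classes.

\begin{Theorem}[{cf. \cite[Theorem 2.1, Corollary 2.2]{AB}}]\label{classes}
Let $\p\bar C=C$, $\bar g\in\bar C^0$ and $\varepsilon>0$. There is an umbilic class $\tilde C$ with $\p\tilde C=C$ such that
\begin{enumerate}
\item[{\bf (1)}] $\tilde C$ contains a metric which is $\varepsilon$-close to $\bar g$ in the $C^0$-norm,
\item[{\bf (2)}] $|Y_{\tilde C}-Y_{\bar C}|<\varepsilon$,
\item[{\bf (3)}] for every $\varphi\in C^\infty(M)$, some metric in $\tilde C^0$ equals $\bigl(1+\frac{r^2}{2}\varphi\bigr)^{\frac{4}{n-2}}(g+dr^2)$ near $M$.
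\end{enumerate}
Consequently $Y^{um}(W,M;C)=Y(W,M;C)$.
\end{Theorem}

\noindent{\bf Remark.}
The coefficient of $r^2/2$ printed in \cite[Theorem 2.1]{AB} differs from our $f$ by a multiple of the squared norm of the second fundamental form. It is covered by (3), since $\varphi$ is arbitrary. In Theorem \ref{main}, on the other hand, the coefficient is forced by (ii).

\head{\ref{results}.2. Gluing theorem.}
Consider compact $n$-manifolds $W_1$, $W_2$ with $\p W_1=M_0\sqcup M$ and $\p W_2=M_0\sqcup M'$, and let $X=W_1\cup_{M_0}(-W_2)$. Here $M$ and $M'$ may be empty. Given conformal classes $C_0$, $C$, $C'$ on $M_0$, $M$, $M'$, set
$$
Y_1=Y(W_1,\p W_1;C_0\sqcup C),\qquad Y_2=Y(W_2,\p W_2;C_0\sqcup C').
$$

\begin{Theorem}[{cf. \cite[Theorems 5.1, 6.2]{AB}}]\label{glue}
In this situation
$$
Y(X,\p X;C\sqcup C')\geq
\begin{cases}
-\bigl(|Y_1|^{\frac n2}+|Y_2|^{\frac n2}\bigr)^{\frac2n}&\text{if $Y_1\leq0$ and $Y_2\leq 0$},\\[1mm]
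\min\{Y_1,Y_2\}&\text{otherwise}.
\end{cases}
$$
\end{Theorem}

For $Y_1,Y_2>0$ this gives the gluing theorem \cite[Theorem 5.1]{AB}. The class $C_0$ need not be positive; the positivity statement is already attributed to Akutagawa and Botvinnik in this generality in \cite[Theorem 1.3]{Humbert}. For $W_1=W_2$ one obtains the inequality for doubles of \cite[Section 6]{AB}: if $Y_1\leq 0$, then $Y(X,\p X;C\sqcup C)\geq 2^{2/n}Y_1$. The form of the bound, and the splitting of the functional which proves it, go back to Kobayashi's connected sum inequality \cite{Kobayashi}.

\medskip
Section \ref{approx} contains the proof of Theorem \ref{main}. Theorems \ref{classes} and \ref{glue} are derived in Section \ref{gluing}.

\section{Approximation Theorem}\label{approx}

\noindent{\bf \ref{approx}.1. Two standard formulas.}
We write $\Delta=\mathrm{div}\,\mathrm{grad}$. For a metric $G$ and a positive function $u$, the metric $\tilde G=u^{\frac4{n-2}}G$ satisfies
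\begin{equation}\label{conf}
R_{\tilde G}=u^{-\frac{n+2}{n-2}}\bigl(R_G\,u-a\Delta_Gu\bigr),
\qquad
H_{\tilde G}=u^{-\frac{n}{n-2}}\bigl(H_G\,u-\tfrac a2\,\p_\nu u\bigr),
\end{equation}
where $\nu$ is the inward unit normal; see \cite{Besse,Escobar}.

Now let $G=k_r+dr^2$ on $M\times[0,r_0]$. The slices have second fundamental form $A=-\frac12\p_rk_r$ and mean curvature $H=\Tr_{k_r}A$, and
\begin{equation}\label{cyl}
R_G=R_{k_r}+2\p_rH-H^2-|A|^2_{k_r},
\qquad
\Delta_G=\p_r^2-H\p_r+\Delta_{k_r}.
\end{equation}
The first identity combines the traced Gauss and Riccati equations; see \cite[Section 2]{Miao}, where $H$ has the opposite sign.

\head{\ref{approx}.2. Proof of Theorem \ref{main}.}
Fix a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Let $0<\delta<\min\{r_0,\frac12\}$. All constants in $O(\cdot)$ depend only on $\bar g$ and $\chi$. We denote by $S(x,r)$, $A(x,r)$ and $H(x,r)$ the scalar curvature, second fundamental form and mean curvature of the slices of $\bar g=g_r+dr^2$. Minimality of $M$ means that
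$$
H(x,r)=r\,h(x,r)\quad\text{with $h$ smooth.}
$$

\head{Step 1. Reparametrization.}
Put
$$
\rho(r)=r\,\chi(r/\delta^2),\qquad \hat g=g_{\rho(r)}+dr^2 .
$$
Then $\rho=0$ for $r\leq\delta^2/2$, $\rho=r$ for $r\geq\delta^2$, and $0\leq r-\rho\leq\delta^2$. Thus $\hat g$ extends by $\bar g$ to a smooth metric on $W$, and
\begin{equation}\label{ghat}
\hat g=g+dr^2\ \text{ on } U_{\delta^2/2},\qquad
\hat g=\bar g\ \text{ on } W\setminus U_{\delta^2},\qquad
\hat g-\bar g=O(\delta^2).
\end{equation}
In the variable $t=r/\delta^2$ we have $\rho'=(t\chi)'$ and $\rho\rho''=t\chi\,(t\chi)''$. Hence $\rho'$ and $\rho\rho''$ are $O(1)$.

For a quantity $F$ on the collar write $F^\rho(x,r)=F(x,\rho(r))$. The slices of $\hat g$ have scalar curvature $S^\rho$, second fundamental form $\rho'A^\rho$ and mean curvature $\rho'H^\rho$. Applying (\ref{cyl}) to $\hat g$ and to $\bar g$, we find
$$
R_{\hat g}=S^\rho+(\rho')^2\,(R_{\bar g}-S)^\rho+2\rho''H^\rho .
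$$
Since $H^\rho=\rho\,h^\rho$, the curvature error is exactly
\begin{equation}\label{error}
E:=R_{\hat g}-(R_{\bar g})^\rho=\bigl(1-(\rho')^2\bigr)(S-R_{\bar g})^\rho+2\rho\rho''\,h^\rho .
\end{equation}
The functions $S$, $R_{\bar g}$, $h$ are smooth and independent of $\delta$, and $\rho$ does not depend on $x$. Therefore
\begin{equation}\label{E}
\|E(\cdot,r)\|_{C^2(M)}=O(1),\qquad
E=af\ \text{ for } r\leq\delta^2/2,\qquad
E=0\ \text{ for } r\geq\delta^2 .
\end{equation}
In particular, $R_{\hat g}=O(1)$.

\head{Step 2. Conformal correction.}
We solve $a\,\p_r^2v=E$ with zero initial values, and cut off the solution at the larger scale $\delta$:
$$
v(x,r)=\frac1a\int_0^r(r-s)\,E(x,s)\,ds,\qquad
\beta(r)=1-\chi(r/\delta),\qquad
u=1+\beta v .
$$
We extend $u$ by $1$ to all of $W$. By (\ref{E}), the integrand vanishes for $s\geq\delta^2$. So for $0\leq r\leq\delta$ we have
$$
\p_rv=O(\delta^2),\qquad \|v(\cdot,r)\|_{C^2(M)}=O(\delta^3).
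$$
Moreover $\beta'=O(\delta^{-1})$ and $\beta''=O(\delta^{-2})$, and $\beta E=E$ because $\delta^2\leq\delta/2$. It follows that
$$
u=1+O(\delta^3),\qquad \p_ru=O(\delta^2),\qquad \Delta_{g_{\rho(r)}}u=O(\delta^3),
$$
$$
a\,\p_r^2u=\beta E+2a\beta'\,\p_rv+a\beta''v=E+O(\delta).
$$
The mean curvature $\rho'H^\rho$ is bounded, so (\ref{cyl}) gives $a\Delta_{\hat g}u=E+O(\delta)$.

For small $\delta$ the function $u$ is positive, and we define
$$
\tilde g_\delta=u^{\frac4{n-2}}\,\hat g .
$$
Assertions (i) and (iv) follow from (\ref{ghat}), since $u=1+O(\delta^3)$ and $u=1$ outside $U_\delta$. On $U_{\delta^2/2}$ we have $E=af$ and $\beta=1$, hence $u=1+\frac{r^2}2f$, which is (iii). Finally, by (\ref{conf}) and (\ref{error}), on the collar
$$
R_{\tilde g_\delta}=R_{\hat g}-E+O(\delta)=(R_{\bar g})^\rho+O(\delta)=R_{\bar g}+O(\delta).
$$
Together with (iv), this proves (ii). \qed

\head{Remark.}
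The condition $H_{\bar g}=0$ enters once: it turns the term $2\rho''H^\rho$, which could have size $\delta^{-2}$, into the bounded term $2\rho\rho''h^\rho$. The error left in (ii) is the ratio $\delta^2/\delta$ of the two scales.

\section{Yamabe constants and gluing}\label{gluing}

\noindent{\bf \ref{gluing}.1. Two lemmas.}
The following facts are well known, and we include the proofs for completeness. For a metric $G$ on $W$ and $\psi$ in the set $C^\infty_+(W)$ of positive smooth functions, put
$$
\E_G(\psi)=\int_W\bigl(a|d\psi|_G^2+R_G\psi^2\bigr)\,d\sigma_G,
\qquad
N_G(\psi)=\Bigl(\int_W\psi^{\frac{2n}{n-2}}\,d\sigma_G\Bigr)^{\frac{n-2}{n}} .
$$

\begin{Lemma}[{cf. \cite{Escobar}}]\label{free}
If $H_G=0$, then $Y_{[G]}=\inf\{\E_G(\psi)/N_G(\psi)\mid\psi\in C_+^\infty(W)\}$.
\end{Lemma}

\begin{proof}
By (\ref{conf}) and integration by parts, $Y_{[G]}$ is the infimum of this quotient over those $\psi$ with $\p_\nu\psi=0$. Given any $\psi\in C^\infty_+(W)$, form $\psi^\rho$ in the normal collar of $G$, with $\rho$ as in Step 1 above. This function is smooth and positive, and $\p_\nu\psi^\rho=0$. It equals $\psi$ outside the collar of width $\delta^2$, and is bounded in $C^1$ independently of $\delta$. Hence its quotient tends to that of $\psi$ as $\delta\to0$.
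\end{proof}

The next lemma is a variant of B\'erard Bergery's continuity property \cite[Proposition 4.31]{Besse}.

\begin{Lemma}\label{cont}
Let $G_i$ and $G$ be metrics with minimal boundary. If $G_i\to G$ in $C^0$ and $R_{G_i}\to R_G$ in $L^{n/2}$, then $Y_{[G_i]}\to Y_{[G]}$.
\end{Lemma}

\begin{proof}
We apply Lemma \ref{free}, and normalize test functions by $N_G(\psi)=1$. Let $B=\|R_G\|_{L^{n/2}}$. H\"older's inequality gives
$$
0\leq a\int_W|d\psi|_G^2\,d\sigma_G\leq\E_G(\psi)+B,
$$
so $Y_{[G]}$ is finite. By the hypotheses and H\"older's inequality again, there are numbers $\eta_i\to0$, independent of $\psi$, such that $|N_{G_i}(\psi)-1|\leq\eta_i$ and
$$
|\E_{G_i}(\psi)-\E_G(\psi)|\leq\eta_i\Bigl(a\int_W|d\psi|_G^2\,d\sigma_G+1\Bigr)\leq\eta_i\bigl(\E_G(\psi)+B+1\bigr).
$$
Once $\eta_i<1$, the infimum of $\E_{G_i}$ over the normalized functions therefore lies between
$$
(1-\eta_i)Y_{[G]}-\eta_i(B+1)\qquad\text{and}\qquad(1+\eta_i)Y_{[G]}+\eta_i(B+1).
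$$
Since $N_{G_i}(\psi)\to1$ uniformly in $\psi$, the lemma follows.
\end{proof}

\noindent{\bf \ref{gluing}.2. Proof of Theorem \ref{classes}.}
Take $\tilde C=[\hat g]$, where $\hat g$ is the metric of Step 1 and $\delta$ is small. By (\ref{ghat}), this class is umbilic, has boundary $C$ and satisfies (1). The function $R_{\hat g}-R_{\bar g}$ is uniformly bounded and vanishes outside $U_{\delta^2}$. It therefore tends to zero in $L^{n/2}$, and Lemma \ref{cont} gives (2). For (3), multiply $\hat g$ by $w^{\frac4{n-2}}$, where $w$ is any positive smooth function equal to $1+\frac{r^2}2\varphi$ near $M$.

By (\ref{conf}), every conformal class contains a metric with minimal boundary. So (2) applies to every $\bar C$ with $\p\bar C=C$, and $Y^{um}(W,M;C)=Y(W,M;C)$. \qed

\head{\ref{gluing}.3. Proof of Theorem \ref{glue}.}
Fix a metric $\gamma\in C_0$ and real numbers $y_j<Y_j$, $j=1,2$.

\head{Step 1.}
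Choose a conformal class on $W_j$ which has the prescribed boundary and whose relative Yamabe constant exceeds $y_j$. The values of a conformal factor and of its normal derivative can be prescribed independently along $\p W_j$. By (\ref{conf}), the class thus contains a metric with minimal boundary which induces $\gamma$ on $M_0$.

Theorem \ref{classes} with $\varphi=0$ now provides a metric $G_j$ on $W_j$ with the same boundary metric, which is a product near $\p W_j$ and satisfies $Y_{[G_j]}>y_j$. Both $G_1$ and $G_2$ have the form $\gamma+dr^2$ near $M_0$. Joining these collars, we obtain a smooth metric $G$ on $X$ with $H_G=0$ and $\p[G]=C\sqcup C'$. (The choice of collars changes $X$ only by a diffeomorphism which is the identity near $\p X$.)

\head{Step 2.}
Let $\psi\in C_+^\infty(X)$ with $N_G(\psi)=1$. Put $\theta=\frac{n-2}n$ and $t_j=\int_{W_j}\psi^{\frac{2n}{n-2}}d\sigma_G$, so that $t_1+t_2=1$. Lemma \ref{free}, applied on each $W_j$, gives
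$$
\E_G(\psi)=\E_{G_1}(\psi|_{W_1})+\E_{G_2}(\psi|_{W_2})\geq y_1t_1^\theta+y_2t_2^\theta .
$$
If $Y_1,Y_2\leq0$, then by H\"older's inequality the right-hand side is at least $-(|y_1|^{n/2}+|y_2|^{n/2})^{2/n}$. Otherwise we may assume that $Y_2>0$ and take $y_2>0$. The right-hand side is then at least $\min\{y_1,y_2\}$: use $t_j^\theta\geq t_j$ if $y_1\geq0$, and $t_1^\theta\leq1$ if $y_1<0$.

By Lemma \ref{free}, these are lower bounds for $Y_{[G]}$, and hence for $Y(X,\p X;C\sqcup C')$. Letting $y_j\to Y_j$ completes the proof. \qed

\begin{thebibliography}{99}
\small
\bibitem{AB} K. Akutagawa, B. Botvinnik, Relative Yamabe invariant, arXiv:math/0008138. Journal version: The relative Yamabe invariant, Comm. Anal. Geom. 10 (2002), 935--969.
\bibitem{BH} C. B\"ar, B. Hanke, Boundary conditions for scalar curvature, in: Perspectives in Scalar Curvature, World Scientific, 2023; arXiv:2012.09127.
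\bibitem{Besse} A. Besse, Einstein Manifolds, Springer, Berlin, 1987.
\bibitem{BMN} S. Brendle, F. C. Marques, A. Neves, Deformations of the hemisphere that increase scalar curvature, Invent. Math. 185 (2011), 175--197.
\bibitem{Escobar} J. Escobar, The Yamabe problem on manifolds with boundary, J. Diff. Geom. 35 (1992), 21--84.
\bibitem{FK} G. Frenck, D. Kazaras, The space of psc metrics with Yamabe positive boundary, arXiv:2612.13443.
\bibitem{GL} M. Gromov, H. B. Lawson, The classification of simply connected manifolds of positive scalar curvature, Ann. of Math. 111 (1980), 423--434.
\bibitem{Humbert} E. Humbert, Relative Yamabe invariant and c-concordant metrics, arXiv:0808.0787.
\bibitem{Kobayashi} O. Kobayashi, Scalar curvature of a metric with unit volume, Math. Ann. 279 (1987), 253--265.
\bibitem{Miao} P. Miao, Positive mass theorem on manifolds admitting corners along a hypersurface, Adv. Theor. Math. Phys. 6 (2002), 1163--1182.
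\bibitem{Schlichting} A. Schlichting, Gluing Riemannian manifolds with curvature operators at least $\kappa$, arXiv:1210.2957.
\end{thebibliography}

\end{document}
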